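\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@subsection\makeatother
\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cJ{\mathcal J}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\cX{\mathcal X}\def\cI{\mathcal I}\def\fu{\mathfrak u}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\BS}{BS}

\title[Cominuscule conormal varieties]{Schubert Compactifications and Singularities of Cominuscule Conormal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

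\begin{document}

\begin{abstract}
Let $X(w)$ be a Schubert variety in a cominuscule Grassmannian, with conormal variety $N_w$. Lakshmibai and Singh compactify $N_w$ in an affine flag variety, and show that the compactification $Y_w$ is a Schubert subvariety exactly when $X(w_0w)$ is smooth. We prove that $Y_w$ is abstractly isomorphic to a Schubert variety of some Kac--Moody group exactly when $X(w_0w)$ is smooth at one explicit point. We also construct other Schubert compactifications of $N_w$ under a weaker hypothesis than theirs. Finally, we decide for every $w$ whether $Y_w$ and $N_w$ are normal or Cohen--Macaulay. These four properties are equivalent, and can fail only in the Lagrangian Grassmannian of rank $n$. There they hold for exactly $f_{n+3}-1$ of the $2^n$ Schubert varieties, where $f_n$ is the Fibonacci sequence.
\end{abstract}

\maketitle

\section{Introduction}
The conormal variety of a determinantal variety consists of pairs of matrices $(x,y)$ of bounded ranks with $xy=0$ and $yx=0$. It is normal and Cohen--Macaulay, see Strickland \cite{St} and Mehta and Trivedi \cite{MT}. One explanation is that it is open in an affine Schubert variety. Lakshmibai and Singh \cite{LS}, building on \cite{LRS}, investigated how far this explanation extends to Schubert varieties in cominuscule Grassmannians.

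Let $G$ be a simply connected, almost simple group over an algebraically closed field $\mathbf k$, and let $P$ be the maximal parabolic subgroup attached to a cominuscule root $\alpha_d$. In types $B$ and $C$ we assume $\operatorname{char}\mathbf k\ne2$, so that the cotangent space of $X=G/P$ is the nilradical of $\operatorname{Lie}P$. There is an embedding $\phi$ of $T^*X$ into a partial flag variety $LG/\cP$ of the loop group. For a minimal coset representative $w$, let $N_w\subset T^*X$ be the conormal variety of $X(w)$, and let $Y_w$ be the closure of $\phi(N_w)$. The main theorem of \cite{LS} says that $Y_w$ is a Schubert subvariety of $LG/\cP$ if and only if $X(w_0w)$ is smooth. In that case $N_w$ inherits the good singularities of Schubert varieties.

When $X(w_0w)$ is singular, three questions remain. Can $Y_w$ be a Schubert variety in some other way? Can another compactification be one? And what are the singularities of $Y_w$ and $N_w$?

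Our first result answers the first question. Let $X(v)\subset LG/\cP$ be the copy of $X(w_0w)$ given by the diagram involution of \cite{LS}, which exchanges $\alpha_d$ with the affine root $\alpha_0$. Put $\cL=\Supp(w)$. Let $\cK$ be the set of affine simple roots other than $\alpha_d$ that are orthogonal to $\cL$, and let $y$ be the minimal coset representative of the longest element $w_\cK$ of $W_\cK$.

\begin{theorem}\label{A}
The following are equivalent.
\begin{enumerate}
\item $Y_w$ is isomorphic, as a variety, to a Schubert variety in a partial flag variety of some Kac--Moody group.
\item A connected unipotent group acts on $Y_w$ with finitely many orbits.
\item The point $y$ lies in the smooth locus of $X(v)$.
\item $Y_w=y^{-1}X(wv)$.
\end{enumerate}
\end{theorem}

The criterion of \cite{LS} is smoothness of $X(v)$ at the identity. If $\alpha_0\notin\cK$, then $y=1$, so their condition is necessary even for an abstract isomorphism. In general there are new cases. In an ordinary Grassmannian, (3) holds if and only if $X(w)$ or $X(w_0w)$ is smooth (Example~\ref{ex}). Changing the compactification gives further cases: $w_0$ may be replaced by the longest element of $W_\cL$.

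\begin{theorem}\label{B}
If $X(w_\cL w)$ is smooth, then $N_w$ is isomorphic to an open subset of a Kac--Moody Schubert variety.
\end{theorem}

Our last result answers the third question for all $w$. Suppose that $X$ is the Lagrangian Grassmannian $LG(n,2n)$, with reference flag $E_\bullet$. The \emph{word} of $w$ is the binary word of length $n$ whose $i$-th letter is $\dim(\Lambda\cap E_i)-\dim(\Lambda\cap E_{i-1})$, for $\Lambda$ general in $X(w)$. We call $w$ \emph{obstructed} if its word contains $0\,1^a0^a$ as a string of consecutive letters, for some $a\ge1$. In the other cominuscule Grassmannians, no element is called obstructed.

\begin{theorem}\label{C}
If $w$ is not obstructed, then $Y_w$ and $N_w$ are normal and Cohen--Macaulay, and have rational resolutions. If $w$ is obstructed, then they are neither normal nor Cohen--Macaulay; in particular, $N_w$ is not open in any Kac--Moody Schubert variety.

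In $LG(n,2n)$ exactly $f_{n+3}-1$ elements are unobstructed, where $f_1=f_2=1$ and $f_{i+1}=f_i+f_{i-1}$. There $Y_w$ is Frobenius split for every $w$, in every odd characteristic.
\end{theorem}

The first obstructed word is $010$, in $LG(3,6)$.

We mention the closest earlier work. Singh \cite{Si} constructed a resolution of $N_w$, which we compactify in \ref{resolution}, and found set-theoretic equations in types $A$ and $C$. Knutson and Zinn-Justin \cite{KZ} made conjectures on sheaves on $N_w$ in type $A$. Bogdanova and Lee \cite{BL} recently proved normality for the conormal varieties of orbit closures in a product of two Grassmannians; locally, this is the determinantal case. In simply laced types, Theorem~\ref{C} is a short deduction from a theorem of Achinger and Perrin \cite{AP} by a method of Brion \cite{Br}, so its substance is the Lagrangian case. Examples of non-normal Borel orbit closures in type $C$ appear in \cite{AP,BP}. The idea of combining a Frobenius splitting with connectedness of fibres was used for Springer fibres and square-zero matrices in \cite{PS,BP}.

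We do not determine all $w$ for which $N_w$ has \emph{some} Schubert compactification. Theorem~\ref{B} gives a sufficient condition and Theorem~\ref{C} a necessary one, and the two differ.

Section 2 recalls the construction of \cite{LS}. Section 3 proves Theorems~\ref{A} and~\ref{B}. Theorem~\ref{C} is proved in Section 4 outside type $C$, and in Section 5 for the Lagrangian Grassmannian.

\section{The Compactified Cotangent Bundle}
In this section we fix notation, and describe $Y_w$ as a union of translates of one Schubert variety. Our reference for Bott--Samelson varieties and Frobenius splitting is \cite{BK}.

\subsection{Groups}
Fix a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $L\supset T$ be the Levi subgroup of $P$, and put $B_L=B\cap L$. Let $\cD_0$ be the set of simple roots of $G$, and put
\[
\cD=\cD_0\cup\{\alpha_0\},\qquad \cD_d=\cD\setminus\{\alpha_d\},\qquad \cJ=\cD_0\cap\cD_d .
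\]
The Weyl groups of $\cD,\cD_0,\cD_d$ are $W,W_0,W_d$, and a superscript $\cJ$ denotes minimal representatives modulo $W_\cJ$. Let $\cB$ be the standard Borel subgroup of $LG$, and let $\cP,\cP_0,\cP_d$ be the parabolic subgroups attached to $\cJ,\cD_0,\cD_d$. For $\mathcal S\subsetneq\cD$, let $G_{\mathcal S}$ be generated by the root subgroups $U_{\pm\alpha}$ with $\alpha\in\mathcal S$.

We write $e$ for the base point of $LG/\cP$, and $X(u)$ for the closure of $\cB ue$. For $u\in W_0$, this is a Schubert variety in $X=Ge$. For $u\in W^\cJ$ we have $uB_Lu^{-1}\subset\cB$. The projections $\pr_d$ and $\pr_0$ from $LG/\cP$ to $LG/\cP_d$ and $LG/\cP_0$ are jointly injective. We identify $X$ with $\pr_d(X)$.

\subsection{The Embedding $\phi$}\label{facts}
We use the following facts from \cite[\S\S3--4]{LS}. The variety $X'=\cP_d/\cP$ is a cominuscule Grassmannian isomorphic to $X$, and $P$ acts on it through $L$. Its opposite cell is identified $L$-equivariantly with the nilradical $\fu$ of $\operatorname{Lie}P$, the point $e$ being the origin. The map $\phi$ is the open embedding
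\[
T^*X=G\times^P\fu\ \subset\ \cX:=G\times^PX'
\]
followed by the closed embedding of $\cX$ in $LG/\cP$. The projection $\cX\to X$ is $\pr_d$.

For $w\in W_0^\cJ$, let $\fu_w\subset\fu$ be the sum of the root spaces with $w(\alpha)>0$. The conormal space of $X(w)$ at $w$ is $w\fu_w$. The closure of $\fu_w$ in $X'$ is
\[
Z_w=v^{-1}X(v),\qquad v={}^\iota(w_0ww_\cJ)\in W_d^\cJ,
\]
where $\iota$ is the diagram involution. The group $U_w$ generated by the $U_\alpha$ with $\alpha>0>w^{-1}(\alpha)$ lies in $G_\cL$, and acts simply transitively on the open cell of $X(w)$. Hence
\begin{equation}\label{sweep}
Y_w=\overline{U_wwZ_w},\qquad\text{whereas}\qquad X(wv)=\overline{U_wwX(v)}.
\end{equation}
We also recall the standard fact that the $\fu_w$ are exactly the $B_L$-stable linear subspaces of $\fu$.

\subsection{A Resolution}\label{resolution}
Let $\pi$ be a proper birational morphism from a normal Cohen--Macaulay variety. We call $\pi$ \emph{rational} if $R\pi_*\cO=\cO$ and $R^i\pi_*\omega=0$ for $i>0$. Suppose that $R\pi_*\cO=\cO$. Then the target is normal. By duality, its Cohen--Macaulay locus is the locus where all $R^i\pi_*\omega$ with $i>0$ vanish.

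Let $\BS(w)$ be the Bott--Samelson variety of a reduced word for $w$. For a $B$-variety $Z$, let $\BS(w)\times^BZ$ be the pull-back of $G\times^BZ$ to $\BS(w)$. By \eqref{sweep} we have a birational morphism
\[
\pi:Y'_w:=\BS(w)\times^BZ_w\longrightarrow Y_w .
\]
The Bott--Samelson resolution of $Z_w\cong X(v)$ is $B_L$-equivariant and rational, so it induces a rational resolution of $Y'_w$. Thus $Y_w$ has a rational resolution as soon as $\pi$ is rational.

\section{Schubert Compactifications of a Conormal Variety}
We first find a subvariety of $Y_w$ preserved by every connected group of automorphisms. Theorem~\ref{A} follows by comparing it with the singular locus of $Z_w$. We then prove Theorem~\ref{B} by attaching several new nodes to the diagram $\cL$.

\begin{lemma}\label{sigma}
Let $\Sigma$ be the union of those fibres of $\pr_0|_{Y_w}$ that $\pr_d$ maps onto $X(w)$. Then $\Sigma=G_\cK X(w)$, and $\Sigma\cap wZ_w=wX(y)$.
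\end{lemma}
\begin{proof}
The groups $G_\cK$ and $G_\cL$ commute, and $X(y)=G_\cK e$. The subspace $X(y)\cap\fu$ is the sum of the root spaces for which $\delta-\alpha$ is a root of $G_\cK$, where $\delta$ is the basic imaginary root. These roots $\alpha$ are fixed by $w$, so $X(y)\subset Z_w$. By \eqref{sweep}, $Y_w$ contains $gX(w)$ for every $g\in G_\cK$. This subvariety is contracted by $\pr_0$ and is mapped onto $X(w)$ by $\pr_d$. So it is one of the fibres in question, and it meets $wZ_w$ in the point $wge$.

Conversely, consider the set of $s\in LG/\cP_0$ such that $X(w)\times\{s\}$ lies in the image of $(\pr_d,\pr_0)$. It is closed, $\cB$-stable and contained in $\pr_0(X')$. Hence it is a union of varieties $\pr_0X(z)$ with $z\in W_d^\cJ$, and it suffices to show that each such $z$ lies in $W_\cK$.

For $u\le w$ and $z'\le z$, the pair $(u\cP_d,z'\cP_0)$ comes from a $T$-fixed point of $LG/\cP$. Let $\Lambda_d,\Lambda_0$ be the affine fundamental weights. The $W$-invariance of the bilinear form gives $(u\Lambda_d\,|\,z'\Lambda_0)=(\Lambda_d\,|\,\Lambda_0)$, and therefore
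\[
(u\Lambda_d-\Lambda_d\,|\,z'\Lambda_0-\Lambda_0)=0 .
\]
Letting $u$ run through the final segments of a reduced word for $w$, we see that the vectors $u\Lambda_d-\Lambda_d$ have the same span as $\cL$. Likewise the vectors $z'\Lambda_0-\Lambda_0$ have the same span as $\Supp(z)$. Hence $\Supp(z)\subset\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are clear.

$(3)\Rightarrow(4)$. The variety $y^{-1}X(v)$ is $B_L$-stable and is smooth at $e$. The centre of $L$ acts on $\fu$ by all non-zero scalars, so $y^{-1}X(v)\cap\fu$ is a cone that is smooth at its vertex. It is thus a $B_L$-stable linear subspace, and $y^{-1}X(v)=Z_u$ for some $u\in W_0^\cJ$. Translates of distinct Schubert varieties of $X'$ have distinct Chow classes, so $u=w$. Since $G_\cK$ commutes with $G_\cL$, statement (4) follows from \eqref{sweep}.

$(2)\Rightarrow(3)$. Let $U$ be the given group. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, an action of a connected group descends along any proper morphism $f$ with $f_*\cO=\cO$. We apply this to $\pr_d:Y_w\to X(w)$, and to the Stein factorization of $\pr_0|_{Y_w}$. It follows that $U$ acts on $X(w)$ and preserves $\Sigma$. Let $U_1$ be the identity component of the reduced stabilizer of the point $w\in X(w)$. It acts on the fibre $wZ_w\cong Z_w$ with finitely many orbits. By Lemma~\ref{sigma}, $X(y)$ is the closure of one of them.

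A second connected unipotent group $U_2$ acts on $Z_w$, with orbit closures $v^{-1}X(z)$, $z\le v$. The reduced group $\operatorname{Aut}^0(Z_w)$ is linear, because $\operatorname{Pic}Z_w$ is discrete. So it contains an element $g$ such that the images of $U_1$ and $gU_2g^{-1}$ lie in a common connected unipotent subgroup $U_3$. Each $U_3$-orbit is irreducible and affine. The orbits of either subgroup in it are finite in number, and closed by the Kostant--Rosenlicht theorem. Hence all three groups have the same orbits.

It follows that $X(y)=g(v^{-1}X(z))$ for some $z\le v$. A connected linear group acts trivially on Chow groups, so $X(y)$ and $X(z)$ have the same class in $X'$, and $z=y$. Now $X(y)$ contains $e$, which is a smooth point of $Z_w=\overline{\fu_w}$. Therefore $v^{-1}X(y)$ also meets the smooth locus of $Z_w=v^{-1}X(v)$. This is (3).
\end{proof}

\begin{example}\label{ex}
Let $X=Gr(d,n)$, and let $w\ne1$ have a Young diagram $\lambda$ with $a$ rows and $b$ columns. Then $v$ has the complementary diagram, and $y$ is the $(d-a)\times(n-d-b)$ rectangle. By \cite{LW}, $X(v)$ is smooth at a fixed point if and only if the diagram of that point contains the box $(d-i,n-d-j)$ for every removable corner $(i,j)$ of $\lambda$ with $i<d$ and $j<n-d$. For the point $y$, this says that every such corner equals $(a,b)$. So (3) holds if and only if $\lambda$ or its complement is a rectangle.

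For $\lambda=(2,1)$ in $Gr(3,6)$, the variety $Y_w$ is therefore not isomorphic to a Schubert variety. Theorem~\ref{B} still applies, because $X(w_\cL w)$ is a line.
\end{example}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume $w\ne1$. Then $\cL$ is connected and contains $\alpha_d$. Put $P_\cL=P\cap G_\cL$ and $X_\cL=G_\cL/P_\cL\subset X$. Let $M$ be the Levi subgroup of $P_\cL$; its simple roots are $\cL'=\cL\setminus\{\alpha_d\}$.

Sorting the roots modulo $\mathbb Z\cL'$ gives $\fu=\fu^0\oplus\dots\oplus\fu^t$, where $\fu^0=\fu\cap\operatorname{Lie}G_\cL$. By \cite{ABS}, each $\fu^j$ is an irreducible $M$-module. Let $\theta_j$ be its highest root. The roots of $M$, the roots of $\fu^j$ and their negatives form a closed subsystem with base $\cL'\cup\{-\theta_j\}$. Moreover $\langle\theta_j,\alpha_d^\vee\rangle\ge0$, because $\fu$ is abelian. We may therefore extend the Cartan matrix of $\cL$ to a generalized Cartan matrix on $\cL\sqcup\{\beta_0,\dots,\beta_t\}$, by making the $\beta_j$ mutually orthogonal and setting
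\[
\langle\beta_j,\alpha^\vee\rangle=-\langle\theta_j,\alpha^\vee\rangle,\qquad
\langle\alpha,\beta_j^\vee\rangle=-\langle\alpha,\theta_j^\vee\rangle\qquad(\alpha\in\cL).
\]
In the corresponding Kac--Moody group $\mathcal G\supset G_\cL$, let $\cQ,\cQ_\cL,\cQ_j$ be the parabolic subgroups attached to $\cL'$, $\cL$ and $\cL'\cup\{\beta_j\}$. Multiplication gives a morphism
\[
\mathcal Y=\cQ_\cL\times^\cQ\cQ_0\times^\cQ\dots\times^\cQ\cQ_t/\cQ\longrightarrow\mathcal G/\cQ .
\]
It is a closed embedding, since each factor meets the parabolic subgroup generated by the later factors in $\cQ$.

The opposite cell of $\cQ_j/\cQ$ is a vector group normalized by $M$. As an $M$-module it is irreducible of highest weight $\theta_j$, hence isomorphic to $\fu^j$. The unipotent radical of $P_\cL$ acts trivially on the fibre of $\mathcal Y\to X_\cL$ over the base point, since it lies in the radical of the maximal parabolic subgroup omitting $\alpha_d$. So $\mathcal Y$ contains the open subset
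\[
G_\cL\times^{P_\cL}(\fu^0\times\dots\times\fu^t)=T^*X|_{X_\cL}.
\]

Now $\cL\cup\{\beta_0\}$ is the extended diagram of $\cL$. Thus $\cQ_\cL\times^\cQ\cQ_0/\cQ$ is the compactification of $T^*X_\cL$ described in \ref{facts}. By the hypothesis and \cite[Theorem 1.1]{LS}, the conormal variety of $X(w)\subset X_\cL$ has a Schubert variety as its closure there. The preimage of this closure in $\mathcal Y$ is closed, irreducible and Borel-stable, hence is a Schubert variety. Its intersection with $T^*X|_{X_\cL}$ is the preimage of that conormal variety under $T^*X|_{X_\cL}\to T^*X_\cL$, which is $N_w$.
\end{proof}

\section{Simply Laced Groups and Quadrics}
In this section we prove Theorem~\ref{C} outside type $C$.

\subsection{Borel-Stable Subvarieties}\label{star}
We say that a variety acted on by a reductive group has property $(\ast)$ if every irreducible closed subset $V$ stable under the Borel subgroup $B$ satisfies two conditions. First, $V$ is normal and Cohen--Macaulay. Second, the map $q:P_\alpha\times^BV\to P_\alpha V$ is birational for every minimal parabolic subgroup $P_\alpha$ with $P_\alpha V\ne V$.

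Achinger and Perrin \cite[Theorem 1, and (b) of the introduction]{AP} prove $(\ast)$ for a product of two cominuscule Grassmannians of a simply laced group. Apply this to the Levi subgroup $H$ of $\cP_d$, acting on $X''\times X'$, where $X''$ is the Grassmannian opposite to $X'$. The open cell of $X''$ is $B_H/B_L$. Its preimage $B_H\times^{B_L}X'$ is stable under the minimal parabolic subgroups attached to $\cJ$. Hence the $L$-variety $X'$ has property $(\ast)$ when $G$ is simply laced.

\begin{prop}\label{ADE}
If $G$ is simply laced, then the $G$-variety $\cX$ has property $(\ast)$, and $\pi$ is rational for every $w$.
\end{prop}
\begin{proof}
Let $V\subset\cX$ be closed, irreducible and $B$-stable, with image $X(u)$, where $u\in W_0^\cJ$. Over the open cell of $X(u)$, the variety $V$ is the product of that cell with a $B_L$-stable subvariety $V'\subset X'$. Let $\alpha$ be a simple root, and put $\beta=u^{-1}(\alpha)$.

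If $\beta$ is a root of $\fu$, then $q$ is birational, because $P_\alpha\times^BX(u)\to X(s_\alpha u)$ is. If $-\beta$ is a root of $\fu$, then $X(u)$ is $P_\alpha$-stable and $u^{-1}P_\alpha u\cap P$ acts on $X'$ through $B_L$; hence $P_\alpha V=V$. In the remaining case $\beta\in\cJ$, and over the open cell $q$ is induced from the corresponding map for $V'$ and $\beta$. This proves the second condition in $(\ast)$.

For the first we use descending induction on $\dim V$, following \cite[\S3]{Br}. Suppose $P_\alpha V\ne V$, so that $P_\alpha V$ is normal and Cohen--Macaulay. As $P_\alpha\times^BV$ is closed in $\mathbb P^1\times P_\alpha V$, we get $Rq_*\cO=\cO$. It follows that $q_*(P_\alpha\times^B\mathcal F)=0$ for $\mathcal F=\nu_*\cO/\cO_V$, where $\nu$ is the normalization of $V$. The fibres of $q$ have dimension at most one. So duality gives the same vanishing when $\mathcal F$ is a cohomology sheaf of the dualizing complex of $V$ in degree $>-\dim V$, twisted by the character $\alpha$.

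If a component $C$ of $\Supp\mathcal F$ were not $P_\alpha$-stable, then $q$ would be generically finite on $P_\alpha\times^BC$, contradicting this vanishing. So the locus where $V$ is not both normal and Cohen--Macaulay is stable under every $P_\alpha$, hence under $G$. If it were non-empty, it would meet the preimage of the open cell of $X$. There $V$ is normal and Cohen--Macaulay by \ref{star}, so the locus is empty.

Finally, $\pi$ is a composition of maps induced from maps $q$. Hence $R\pi_*\cO=\cO$, and $\pi$ is rational by \ref{resolution}.
\end{proof}

\subsection{Odd Quadrics}\label{quadric}
In type $B$, the variety $X$ is a quadric of odd dimension. One of $X(w)$ and $X(w_0w)$ has less than half its dimension, and is a linear space. If it is $X(w_0w)$, then $Y_w$ is a Schubert variety. If it is $X(w)$, then $X(w)=G_\cL/(P\cap G_\cL)$, and $\fu_w$ is the sum of the root spaces of $\fu$ outside $\operatorname{Lie}G_\cL$. Then $Y_w=G_\cL\times^{P\cap G_\cL}Z_w$, and $\pi$ is a flat base change of $\BS(w)\to X(w)$. In both cases $Y_w$ has a rational resolution.

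\section{The Lagrangian Grassmannian}
Now let $G=Sp(V)$ with $\dim V=2n$. We first study the fibres of $\pi$, and settle the obstructed case. We then construct a Frobenius splitting, which turns information on the fibres into the vanishing of higher direct images.

Let $r$ be the number of ones in the word of $w$, and put $c=n-r$. We assume $0<r<n$, since otherwise $Y_w$ is $X$ or $X'$.

\subsection{Flags}\label{flags}
A point of $T^*X$ is a Lagrangian subspace $\Lambda$ together with an element $x\in\Sym^2\Lambda$, which we view as a symmetric form on $\Lambda^*$. A point of $G/B$ is a flag $\Lambda_1\subset\dots\subset\Lambda_n=\Lambda$. Let $K_j\subset\Lambda^*$ be the annihilator of $\Lambda_{n-j}$.

View $w$ as a permutation of $\{1,\dots,2n\}$ with $w(1)<\dots<w(n)$, and put $w(0)=0$. Its Schubert variety in $G/B$ is given by the conditions $\Lambda_j\subset E_{w(j)}$. The space $\fu_w$ is spanned by the products $e_ie_j$ of basis vectors with $w(i)+w(j)\le2n$. Equivalently, $\fu_w$ is defined by
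\begin{equation}\label{uw}
x(K_a,K_{b(a)})=0\qquad(1\le a\le c),
\end{equation}
where $n-b(a)$ is the number of ones preceding the $a$-th zero of the word. Note that $b(a)\ge c$.

Write the word as
\[
1^{\rho_0}0^{m_0}1^{\rho_1}0^{m_1}\cdots1^{\rho_l}0^{m_l},
\]
with all exponents positive except possibly $\rho_0$ and $m_l$. Then $w$ is obstructed if and only if $m_i\ge\rho_i$ for some $i\ge1$. Let $k_0,\dots,k_{2l}$ be the partial sums of $m_0,\dots,m_l,\rho_l,\dots,\rho_1$. Put $S_j=K_{k_j}$, and let $M_j\subset\Lambda^*$ be the annihilator of $\Lambda\cap E_{w(n-k_j)}$.

Let $G/Q$ parametrize the pairs $(\Lambda,S_\bullet)$. The values of $w$ are consecutive between the indices $n-k_j$. So the Schubert variety $X_Q(w)$ is given by $\Lambda\in X(w)$ and $S_j\supset M_j$ for all $j$. Over $N_w$, the map $\pi$ factors through the proper birational map $X_Q(w)\times^Q\fu_w\to N_w$, whose fibres are
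\[
\Phi(\Lambda,x)=\{S_0\subset\dots\subset S_{2l}\ :\ \dim S_j=k_j,\ S_j\supset M_j,\ x(S_j,S_{2l-j})=0\}.
\]

\subsection{Acyclic Varieties}\label{acyclic}
Over an algebraically closed field of characteristic $p$, call a projective scheme \emph{acyclic} if its \'etale cohomology with coefficients in $\mathbb F_p$ is that of a point. We use three consequences of the Artin--Schreier sequence and proper base change.
\begin{itemize}
\item Schubert varieties are acyclic, and so is the zero set of a quadratic form in $\mathbb P^k$ for $k\ge2$.
\item A projective morphism with $Rf_*\cO=\cO$ has acyclic geometric fibres.
\item If all fibres of a morphism of projective schemes are acyclic, then its source is acyclic if and only if its target is.
\end{itemize}

For example, the isotropic $s$-dimensional subspaces for any quadratic form in more than $2s$ variables form an acyclic variety. Indeed, the bundle of complete flags in them is a tower whose fibres are zero sets of quadratic forms in at least three variables.

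In the next lemma and its proof, ``acyclic'' means ``non-empty'' if the characteristic is zero.

\begin{lemma}\label{fibres}
Let $0\le m_i<\rho_i$ for $1\le i\le l$, and let $k_1,\dots,k_{2l}$ be the partial sums of $m_1,\dots,m_l,\rho_l,\dots,\rho_1$. Let $x$ be a symmetric form on a space $A$ of dimension $k_{2l}$, and let $M_1\subset\dots\subset M_{2l-1}\subset A$. Let $\Phi$ be the variety of flags $S_1\subset\dots\subset S_{2l-1}$ in $A$ with $\dim S_j=k_j$, $S_j\supset M_j$ and $x(S_j,S_{2l-j})=0$. If $\Phi\neq\emptyset$, then for all $i,j$
\begin{equation}\label{ranks}
\dim M_j\le k_j,\qquad \rk(x|_{M_i\times M_j})\le\max(0,k_i-k_{2l-j}).
\end{equation}
Conversely, if \eqref{ranks} holds, then $\Phi$ is acyclic.
\end{lemma}
\begin{proof}
The first claim holds because the $S_j$ satisfy \eqref{ranks}. For the converse we use induction on $l$; for $l=0$ the variety is a point. Put $m=m_1$, $\rho=\rho_1$ and $M=M_{2l-1}$, and let $\perp$ refer to $x$. Define
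\[
\Psi=\{S\subset M^\perp\ :\ S\text{ isotropic},\ \dim S=m,\ \dim(M_j+S)\le k_j\text{ for all }j\}.
\]
Consider the map $\Phi\to\Psi$ given by $S=S_1$. For $S\in\Psi$, the subspace $S_{2l-1}$ must lie between $M+S$ and $S^\perp$. Such subspaces form a Grassmannian, which is non-empty because $S^\perp$ has codimension at most $m<\rho$. Given $S_{2l-1}$, the remaining subspaces form a variety of the same kind as $\Phi$, for the space $S_{2l-1}/S$ and the images of $M_2,\dots,M_{2l-2}$. These data satisfy \eqref{ranks}. So by induction it suffices to show that $\Psi$ is acyclic.

Put $R_j=M_j\cap M^\perp$ and $R=R_{2l-1}$. Put also
\[
a_j=\dim M_j+m-k_j,\qquad a=\max(0,a_1,\dots,a_{2l-1}).
\]
The inequalities defining $\Psi$ read $\dim(S\cap R_j)\ge a_j$. From \eqref{ranks} we get $a\le m$ and $\dim R_j\ge a_j$. Hence
\[
\Omega=\{J\subset R\ :\ \dim J=a,\ \dim(J\cap R_j)\ge a_j\text{ for all }j\}
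\]
is a non-empty Schubert variety. Consider the variety of pairs $(J,S)\in\Omega\times\Psi$ with $J\subset S$. Its fibre over $S$ is a non-empty Schubert variety in the Grassmannian of $S\cap R$. Its fibre over $J$ consists of all isotropic subspaces of dimension $m-a$ in $M^\perp/J$. This is acyclic, since
\[
\dim M^\perp/J\ \ge\ k_{2l}-\dim M-a\ =\ \rho+m-a_{2l-1}-a\ >\ 2(m-a).
\]
Therefore $\Psi$ is acyclic.
\end{proof}

\begin{prop}\label{goodfibres}
If $w$ is unobstructed and the characteristic is positive, then the geometric fibres of $\pi$ over $N_w$ are acyclic.
\end{prop}
\begin{proof}
The map $\BS(w)\to X_Q(w)$ has acyclic fibres, so it suffices to treat a non-empty $\Phi(\Lambda,x)$. The subspace $S_{2l}=M_{2l}$ is fixed, because $E_{\rho_0}\subset\Lambda$. The subspace $S_0$ lies in the radical of $x|_{S_{2l}}$. For fixed $S_0\supset M_0$, apply Lemma~\ref{fibres} to $S_{2l}/S_0$ and the images of the $M_j$. The rank conditions in \eqref{ranks} do not depend on $S_0$, so they hold. Hence $S_\bullet\mapsto S_0$ has acyclic fibres over its image, and this image is defined by $\dim(M_j+S_0)\le k_j$ for all $j\ge0$. It is a Schubert variety in the Grassmannian of the radical.
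\end{proof}

\begin{lemma}\label{R1}
For every $w$, the variety $N_w$ is regular in codimension one.
\end{lemma}
\begin{proof}
Over each Schubert cell, $N_w$ is the product of the cell with its fibre $C^\vee$ over the $T$-fixed point $\Lambda$ of that cell. Over the open cell it is smooth. So it suffices to show that $C^\vee$ is irreducible and contains a smooth point of $N_w$.

In the chart $\Sym^2\Lambda^*$ around $\Lambda$, the variety $X(w)$ is a cone, stable under the Borel subgroup $B'=B\cap GL(\Lambda)$. Over this chart, $N_w$ consists of pairs $(z,x)\in\Sym^2\Lambda^*\times\Sym^2\Lambda$, and is stable under scaling $z$ and $x$ separately. So $C^\vee$ is the image of the projection $(z,x)\mapsto x$, and is irreducible.

The orbit of a matrix $x$ under $B'\times B'$ has tangent space $\{\beta x+x\gamma^t\}$, with $\beta,\gamma\in\operatorname{Lie}B'$, since its stabilizer is isomorphic to an open subset of a vector space. Symmetrizing shows that each symmetric element of this tangent space has the form $\beta x+x\beta^t$. It follows, by an argument due to Richardson, that $B'$ has finitely many orbits on $\Sym^2\Lambda$, with separable orbit maps. In particular $C^\vee$ has a dense orbit, and the projection to $C^\vee$ is generically smooth.

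We conclude by biduality, as in \cite{Kl}. Both $\langle x,z\rangle$ and the one-form $\langle x,dz\rangle$ vanish on the smooth locus of $N_w$, hence so does $\langle z,dx\rangle$. By generic smoothness and a dimension count, $N_w$ coincides over our chart with the conormal variety of $C^\vee$. It is thus smooth at $(0,x)$ for every smooth point $x$ of $C^\vee$.
\end{proof}

\begin{prop}\label{bad}
If $w$ is obstructed, then $N_w$ is neither normal nor Cohen--Macaulay.
\end{prop}
\begin{proof}
By Lemma~\ref{R1} and Serre's criterion, it suffices to show that $N_w$ is not normal. By Zariski's main theorem, it suffices to find a disconnected fibre $\Phi(\Lambda,x)$.

Let $i\ge1$ be the largest index with $m_i\ge\rho_i$. Change one zero of the block $0^{m_{i-1}}$ into a one, and take $\Lambda\in X(w)$ in the cell of the resulting word. Then $\dim M_j=k_j-1$ for $i-1\le j\le2l-i$, and $\dim M_j=k_j$ for the other $j$. Any two flags with these dimensions are conjugate under $GL(\Lambda)$. So we may choose $x$ first, and the flag $M_\bullet$ afterwards.

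Put $g=k_{2l-i}-k_i$. Choose a subspace $A=R\oplus H\oplus A'$ of $\Lambda^*$, with summands of dimensions $k_i-\rho_i$, $2\rho_i$ and $g$. Then $\dim A=k_{2l-i+1}$ and $\dim R\ge k_{i-1}$. Let $x$ be the orthogonal sum of non-degenerate forms on $H$ and $A'$, and of the zero form on $R$ and on a complement of $A$. Let $H^\pm\subset H$ be maximal isotropic subspaces that meet in dimension $\rho_i-1$. By the maximality of $i$, Lemma~\ref{fibres} applies to $A'$, with the pairs $(m_j,\rho_j)_{j>i}$ and with zero subspaces as lower bounds. It gives a flag $0=A'_i\subset\dots\subset A'_{2l-i}=A'$. Define
\[
S_j^\pm=R\oplus H^\pm\oplus A'_j\qquad(i\le j\le2l-i).
\]
Complete both flags by the same subspaces $S_j\subset R$ for $j<i$, and by the same subspaces $S_j\supset A$ for $j>2l-i$. Put $M_j=S_j^+\cap S_j^-$ for $j\ne i-1$. Let $M_{i-1}$ be a hyperplane of $S_{i-1}$ containing the earlier $S_j$. These subspaces have the required dimensions, and both flags $S^\pm_\bullet$ lie in $\Phi(\Lambda,x)$.

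For any $S_\bullet\in\Phi(\Lambda,x)$ we have $M_{2l-i}\subset S_{2l-i}\subset A$. So $S_{2l-i}=R\oplus H'\oplus A'$, where $H^+\cap H^-\subset H'\subset H$ and $\dim H'=\rho_i$. The form $x$ has rank at most $g$ on $S_{2l-i}$, so $H'$ is isotropic. Thus $H'$ is $H^+$ or $H^-$. Both occur, and the fibre is disconnected.
\end{proof}

\subsection{Products of Minors}
From here through Proposition~\ref{GR}, the characteristic is an odd prime $p=2h+1$. Let $\Delta_j$ be the leading $j\times j$ minor of a symmetric $n\times n$ matrix $x$, with $\Delta_0=1$. For a subset $I\subset\{1,\dots,n\}$ of size $c$, define the polynomial
\[
D_I=\prod_{j=1}^n\Delta_j\cdot\prod_{j\in I}\frac{\Delta_j}{\Delta_{j-1}} .
\]
Suppose that $j\in I$, $j<n$ and $j+1\notin I$, and let $I'$ be obtained by replacing $j$ with $j+1$. Let $D_I^z$ be the result of adding $z$ times the $(j+1)$-st basis vector to the $j$-th. The only factor of $D_I$ that changes is $\Delta_j^2$. By the Desnanot--Jacobi identity, $\Delta_j$ becomes a quadratic polynomial in $z$ with discriminant $-4\Delta_{j-1}\Delta_{j+1}$. The coefficient of $z^{p-1}$ in the $(p-1)$-st power of a quadratic polynomial is the $h$-th power of its discriminant, as one sees by translating a root to $0$. Hence
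\begin{equation}\label{step}
\text{the coefficient of $z^{p-1}$ in $(D_I^z)^h$ is $\pm D_{I'}^h$.}
\end{equation}

\begin{lemma}\label{minors}
For each $I$ there is a product $\mu$ of $n$ minors of $x$, of sizes $r,1,2,\dots,n-1$ and taken in a suitable basis, such that $(D_I\mu)^h(dx)^{1-p}$ is a non-zero multiple of a Frobenius splitting of the space of symmetric matrices.
\end{lemma}
\begin{proof}
The polynomial $(D_I\mu)^h$ has the same degree as $\prod_{i\le j}x_{ij}^{p-1}$. So the associated map $F_*\cO\to\cO$ sends $1$ to a constant, and we need the coefficient of this monomial to be non-zero. Suppose that $\mu$ works for $I'$. By \eqref{step}, it works for $D_I^z$ for some $z\in\mathbf k$, and a change of basis gives the claim for $I$. So we may assume $I=\{r+1,\dots,n\}$.

Take $\mu=\Delta_r\prod_{j<n}\Delta_j^-$, where $\Delta_j^-$ is the minor on the last $j$ rows and columns. Then $D_I\mu=\Delta_n^2\prod_{j<n}\Delta_j\Delta_j^-$. Make the birational substitution $x=u^t\operatorname{diag}(t_1,\dots,t_n)\,u$, with $u$ upper unitriangular. We have $\Delta_j=t_1\cdots t_j$, and the Jacobian is $\prod_{j<n}\Delta_j$. Our section becomes
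\[
(t_1\cdots t_n)^{p-1}\prod_{j<n}(\Delta_j^-/\Delta_j)^h\,(dt\,du)^{1-p}.
\]
By the Cauchy--Binet formula, $\Delta_j^-/\Delta_j$ is a polynomial in the ratios $t_{i+1}/t_i$. Its constant term is $c_j(u)^2$, where $c_j(u)$ is the upper right $j\times j$ minor of $u$. For the lexicographic order by rows, the initial monomial of $\prod_{j<n}c_j(u)$ is $\prod_{a<b}u_{ab}$. So $(\prod t_i\prod u_{ab})^{p-1}$ has coefficient $1$, and the constant is non-zero.
\end{proof}

\subsection{A Splitting}
Write $w=w'w''$. Here $w''$ is the longest minimal coset representative in the subgroup generated by $s_{r+1},\dots,s_n$. The element $w'\in S_n$ is the Grassmannian permutation sending $1,\dots,r$ to the positions of the ones. The lengths add, and we use a reduced word adapted to this factorization. Let $\partial'$ and $\partial''$ be the sums of the boundary divisors of $\BS(w)$ attached to the letters of $w'$ and of $w''$. Put
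\[
\mathcal M=\BS(w)\times^BX'\ \supset\ Y'_w .
\]
Let $\Theta$ be the reduced divisor $\cX\setminus T^*X$. We use the same symbols for pull-backs of divisors.

\begin{prop}\label{splitting}
There is a Frobenius splitting of $\mathcal M$ that is compatible with $Y'_w$ and, as a section of $\omega_{\mathcal M}^{1-p}$, vanishes along $h(\Theta+\partial'')$.
\end{prop}
\begin{proof}
\emph{The section.} Let $\varpi_j$ be the class of $\det\Lambda_j^*$, with $\varpi_0=0$. The anticanonical class of $\BS(w)$ is $\partial'+\partial''+\varpi_1+\dots+\varpi_n$, see \cite[\S2.2]{BK}. The $r$-th fundamental weight is fixed by the letters of $w''$, and is minuscule for $GL_n$. So the Chevalley formula gives $\partial'\sim\varpi_r$. The relative anticanonical class of $\cX\to X$ is $(n+1)(\Theta-\varpi_n)$. Hence
\[
-K_{\mathcal M}\sim\partial''+\varpi_r+\varpi_1+\dots+\varpi_n+(n+1)(\Theta-\varpi_n).
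\]
The minors of $x$ are ratios of Pl\"ucker coordinates on $X'$, so they have at most simple poles along $\Theta$. Thus $\Delta_j=\det(x|_{K_j})$ is a section of the class $\Theta+2\varpi_{n-j}-2\varpi_n$. For $D=D_{\{1,\dots,c\}}=\Delta_c\Delta_1\cdots\Delta_n$ we obtain
\[
-2K_{\mathcal M}\sim\operatorname{div}(D)+2\partial''+2\varpi_n+(n+1)\Theta .
\]
Let $I$ be the set of $j$ such that the word has a zero in position $n+1-j$. Take $\mu$ as in Lemma~\ref{minors}, for forms on $E_n^*$. Lift the basis used there to $V^*$, and view $x\in\Sym^2\Lambda$ as a form on $V^*$. In this way $\mu$ extends to a section of $n\Theta$ on $\cX$. Let $\theta$ and $s$ be the canonical sections of $\Theta$ and $\partial''$. Let $\eta$ be a section of $\varpi_n$ on $X$ that does not vanish at $E_n$. Then
\[
\sigma=(s^2\eta^2\theta D\mu)^h\in H^0(\mathcal M,\omega_{\mathcal M}^{1-p}).
\]

\emph{It is a splitting, up to a scalar.} Since $\mathcal M$ is complete, $\sigma(1)$ is a constant, and we must show that it is non-zero. Because of the factor $s^{p-1}$, the map $\sigma$ is compatible with the intersection of the components of $\partial''$. This intersection is $\BS(w')\times X'$. On it $\Lambda=E_n$, and $\sigma$ restricts to a non-zero multiple of $(\theta D\mu)^h$.

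Push this section down the tower of $\mathbb P^1$-bundles from $\BS(w')\times X'$ to $X'$. Each step extracts the coefficient of $z^{p-1}$ in a fibre coordinate $z$. In the step for a letter $s_{n-j}$, only $K_j$ moves. Read from right to left, the letters of $w'$ carry $\{1,\dots,c\}$ to $I$, the letter $s_{n-j}$ replacing a member $j$ by a non-member $j+1$. So \eqref{step} applies at every step. We end with a non-zero multiple of $(\theta D_I\mu)^h$, and Lemma~\ref{minors} gives $\sigma(1)\ne0$.

\emph{Compatibility.} This may be checked on any open set meeting $Y'_w$. Remove $\Theta$, and choose locally on $\BS(w)$ a frame of $\Lambda^*$ adapted to $K_\bullet$. Intersections of compatibly split subvarieties are compatibly split. So by \eqref{uw} it suffices to treat the subbundle $x(K_a,K_b)=0$, where $1\le a\le c\le b$.

Put $\epsilon=(1^a,0^{b-a},(-1)^{n-b})$, and give $x_{ij}$ the weight $\max(0,\epsilon_i+\epsilon_j)$. The coordinates of positive weight generate the ideal of the subbundle. The weights of the $x_{ij}$ with $i\le j$ add up to $a(b+1)$. Let $\nu(f)$ be the least weight of a monomial of $f$, and put $\kappa=\max(0,a+b-n)$. Expanding the determinant gives $\nu(\Delta_j)\ge2\max(0,\epsilon_1+\dots+\epsilon_j)$. Hence
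\[
\nu(\Delta_c)\ge2a,\qquad \nu(\Delta_1\cdots\Delta_n)\ge2ab-\kappa(\kappa-1).
\]
For $1\le i<\kappa$, any $n-i$ entries of $\epsilon$ add up to at least $\kappa-i$. So every minor of size $n-i$ has $\nu\ge2(\kappa-i)$. Each factor of $\mu$ is a linear combination of minors of its own size in our frame, so $\nu(\mu)\ge\kappa(\kappa-1)$. Altogether $\nu(\sigma)\ge(p-1)a(b+1)$, which is the weight of $\prod_{i\le j}x_{ij}^{p-1}$. By the monomial formula for the trace \cite[\S1.3]{BK}, $\sigma$ maps elements with $\nu>0$ to elements with $\nu>0$.
\end{proof}

Let $f:\mathcal M\to\cX|_{X(w)}$ be the natural map. It is a flat base change of $\BS(w)\to X(w)$, so $Rf_*\cO=\cO$. Pushing the splitting forward \cite[Lemma 1.1.8]{BK}, we see that $Y_w=f(Y'_w)$ \emph{is Frobenius split for every $w$}.

Let $\cI$ be the ideal of $Y'_w$ in $\mathcal M$, and put $\Gamma_k=\frac12(p^k-1)(\Theta+\partial'')$. The support of $\Gamma_k$ does not contain $Y'_w$. Iterating the splitting therefore shows that the maps
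\begin{equation}\label{split}
\cI\to F^k_*\big(\cI(\Gamma_k)\big),\qquad \cO_{Y'_w}\to F^k_*\big(\cO_{Y'_w}(\Gamma_k)\big)
\end{equation}
are split injective for all $k$.

\begin{prop}\label{RO}
If $w$ is unobstructed, then $R\pi_*\cO_{Y'_w}=\cO_{Y_w}$.
\end{prop}
\begin{proof}
We must prove the vanishing of
\[
\mathcal H=\bigoplus_{i>0}R^if_*\cI=(\pi_*\cO/\cO_{Y_w})\oplus\bigoplus_{i>0}R^i\pi_*\cO .
\]
By \eqref{split}, the map $a\mapsto\theta^{(p^k-1)/2}F^k(a)$ is injective on local sections of $\mathcal H$. The sections supported on $\Theta$ are preserved by $F$, and are killed by a fixed power of $\theta$. So they vanish. If $\mathcal H\neq0$, a generic point $\xi$ of its support therefore lies in $N_w$.

Let $A$ be the strict henselization of $\cO_{Y_w,\xi}$, and let $Y'_A$ be the base change of $Y'_w$ to $A$. The module $\mathcal H\otimes A$ has finite length, and $F$ is injective on it. Hence it is killed by the maximal ideal. It is thus a non-zero finite-dimensional vector space over a separably closed field, with an injective $p$-linear endomorphism. By Lang's theorem, $F-1$ has a non-zero kernel on it.

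On the other hand, $Y'_A$ has the $\mathbb F_p$-cohomology of a point, by Proposition~\ref{goodfibres} and proper base change. By the Artin--Schreier sequence, $F-1$ is injective on $H^i(Y'_A,\cO)$ for $i>0$, and has kernel $\mathbb F_p$ on $H^0(Y'_A,\cO)$. Since $F-1$ is surjective on $A$, it is also injective on $H^0(Y'_A,\cO)/A$. This is a contradiction.
\end{proof}

The next argument is modelled on that of Mehta and van der Kallen \cite{MvdK}.

\begin{prop}\label{GR}
If $w$ is unobstructed, then $R^i\pi_*\omega_{Y'_w}=0$ for $i>0$.
\end{prop}
\begin{proof}
Let $C\subset Y_w$ be the union of $Y_w\cap\Theta$ and the locus $\dim(\Lambda\cap E_n)>r$. Away from $\partial''$ we have $\Lambda\cap E_n=\Lambda_r$. So $\pi^{-1}(C)$ lies in the support of $\Theta+\partial''$.

The $P$-orbit $\{\dim(\Lambda\cap E_n)=r\}$ maps smoothly to $Gr(r,E_n)$. Its intersection with $X(w)$ is the preimage of the Schubert variety of $w'$. Hence $Y_w\setminus C$ is smooth over the conormal variety of that Schubert variety, which is Cohen--Macaulay by Proposition~\ref{ADE}. By Proposition~\ref{RO} and \ref{resolution}, the sheaves $R^i\pi_*\omega$ with $i>0$ are supported on $C$.

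By the theorem on formal functions, the map $R^i\pi_*(\cI_C^N\omega)\to R^i\pi_*\omega$ is then zero for $N\gg0$. Therefore $R^i\pi_*(\omega(-\Gamma_k))\to R^i\pi_*\omega$ is zero for $k\gg0$. Dualizing the second map in \eqref{split} factors the identity of $\omega$ as
\[
\omega\to F^k_*\big(\omega(-\Gamma_k)\big)\to F^k_*\omega\to\omega .
\]
Applying $R^i\pi_*$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Proposition~\ref{ADE} and \ref{quadric} cover all types but $C$. In type $C$, the obstructed case is Proposition~\ref{bad}; recall that Kac--Moody Schubert varieties are normal. For unobstructed $w$, the map $\pi$ is rational in odd characteristic by Propositions~\ref{RO} and~\ref{GR}. All our varieties are defined over $\mathbb Z[\frac12]$, and the formation of $R^if_*\cI$ and $R^i\pi_*\omega$ commutes with reduction modulo large primes. So $\pi$ is rational in characteristic zero as well. The Frobenius splitting of $Y_w$ was obtained after Proposition~\ref{splitting}.

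It remains to count. An unobstructed word starts with a possibly empty block of ones. If it continues, it has a non-empty block of zeros, then any number of blocks $1^\rho0^m$ with $\rho>m\ge1$, and finally a possibly empty block of ones. The generating function is therefore
\[
\frac1{1-z}\left(1+\frac{z}{(1-z)^2}\Big(1-\frac{z^3}{(1-z)(1-z^2)}\Big)^{-1}\right)=\frac1{(1-z)(1-z-z^2)},
\]
whose $n$-th coefficient is $f_{n+3}-1$.
\end{proof}

\end{document}
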